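\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}

\title{Unstable elliptic equilibria in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fayad's theorem on the existence of real entire Hamiltonians with a Lyapunov unstable elliptic equilibrium. One elementary formula covers every frequency vector with coordinates of both signs in $d\geq4$ degrees of freedom, and an explicit class of Liouville vectors for $d=3$. For non-resonant frequencies, the same Hamiltonian is KAM stable and has a divergent Birkhoff normal form.

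We also give a short proof that divergent normal forms occur for every non-resonant frequency vector and every $d\geq2$.
\end{abstract}

\maketitle

\section*{Introduction}

An equilibrium of a flow is \emph{Lyapunov unstable} if there are forward orbits that start arbitrarily close to it and leave some fixed neighborhood. This note concerns the origin of $\R^{2d}$ and the flow $\Phi_H^t$ of $X_H=(\pa_yH,-\pa_xH)$, where $H$ is real analytic and
\begin{equation}\label{star}\tag{$*$}
H(x,y)=\om\cdot I+O(|(x,y)|^3),\qquad I_j=\tfrac12(x_j^2+y_j^2).
\end{equation}
The origin is then an \emph{elliptic equilibrium with frequency} $\om\in\R^d$. We call $\om$ \emph{non-resonant} if its coordinates are rationally independent.

Instability is hard to produce. If the $\om_j$ are all positive or all negative, conservation of energy rules it out. If $\om$ is non-resonant, the system is formally conjugate to an integrable one, its Birkhoff normal form (BNF), so that escape takes longer than any power of the inverse distance to the origin \cite{SM}. Typically the origin is also \emph{KAM stable}: it is a Lebesgue density point of the union of the invariant analytic Lagrangian tori with quasi-periodic motion \cite{EFK}. Arnold nevertheless conjectured that instability is generic when $d\geq3$ and the quadratic part is indefinite (see the discussion in \cite{F,FPSS}).

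Unstable resonant equilibria go back to Levi-Civita and Cherry (see \cite[\S31]{SM}), and smooth non-resonant ones were constructed by Douady \cite{D}. The first analytic non-resonant examples are due to Fayad \cite{F}. Recently Fayad, Paradela, Saprykina and Seara \cite{FPSS} used Arnold's mechanism to show that, for $d\geq5$, non-degenerate integrable Hamiltonians with indefinite quadratic part can be approximated by unstable analytic ones.

Our purpose is to prove the two main theorems of \cite{F} by a shorter route. In four degrees of freedom, for any $\om$ with $\om_1\om_2<0$, the unstable Hamiltonian will be
\[
\om\cdot I+I_1(I_3+I_4^2)+I_3\,e^{x_1+x_2}\sin(y_1+y_2).
\]

\section{Instability and divergence. The general statements}

\subsection{Unstable equilibria}
The main result of \cite{F} is the following.

\begin{thA}
Let $\om$ be a suitable non-resonant vector of $\R^3$, or any vector of $\R^d$, $d\geq4$, whose coordinates do not all have the same sign. Then there is a real entire Hamiltonian of the form \eqref{star} for which the origin is Lyapunov unstable.

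If $\om$ is non-resonant, this Hamiltonian can be taken to have a divergent BNF and a KAM stable origin.
\end{thA}

It follows from the more precise Theorem \ref{main} in Section \ref{sec.explicit}. Like \cite{F}, we obtain no instability for $d=2$, nor for Diophantine vectors of $\R^3$.

\subsection{Divergent normal forms for all $d\geq2$}
Gong \cite{G} found divergent normal forms for certain Liouville frequencies, and Fayad \cite{F} removed the arithmetic condition.

\begin{thB}
For every $d\geq2$ and every non-resonant $\om\in\R^d$, some real entire Hamiltonian of the form \eqref{star} has a divergent BNF.
\end{thB}

We prove this in Section \ref{sec.B}. By the dichotomy of P\'erez-Marco \cite{PM}, divergence is then generic for each such $\om$. Krikorian \cite{K} reaches generic divergence by a different method.

\subsection{About the mechanism, and what is borrowed}
The architecture of the example is Fayad's. The actions $I_3,\dots,I_d$ are first integrals and serve as parameters of a system on $\R^4$. One of them tunes the two frequencies of that system to a resonance, and another sets the size of the perturbation. It is also his idea to read the divergence of the BNF from the small divisors and poles of its terms of second order in the perturbation.

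In \cite{F} the perturbation is a very lacunary series of resonant monomials adapted to $\om$. An escaping orbit is computed for one monomial. The earlier monomials are removed by a symplectic conjugacy whose remainder has to be estimated, the later ones are controlled by growth conditions, and a Gronwall lemma compares the true orbit with the model orbit.

We need none of these steps. Our perturbation is the imaginary part of a holomorphic function, so its Hamiltonian vector field is the \emph{gradient} of the real part. At a resonance the unperturbed flow is a periodic group of rotations. The average of the real part over this group increases from each period to the next, and this forces the orbit out. The only error term involves the $C^2$ norm of one fixed function, which serves for all resonances and all $\om$.

The tools are classical: averaging over a period (see \cite{AKN}), and an increasing function in the manner of Chetaev \cite{C}. Resonant averages are also used to produce drift in \cite{BK}, and to activate one Fourier mode at a time in \cite{FPSS}. For the normal forms, the classical second order formula of perturbation theory replaces the separate computations of \cite{F}. In Theorem B we combine it with P\'erez-Marco's use of Bernstein's lemma \cite{PM}. As in \cite{F}, KAM stability comes from the general theorem of \cite{EFK} recalled below.

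\section{Birkhoff normal forms to second order}

Let $H$ be as in \eqref{star}, with $\om$ non-resonant. A formal symplectic change of variables tangent to the identity turns $H$ into a formal series $B(I)$ in the actions, and this series is unique \cite{SM}. It is the BNF of $H$. It is \emph{divergent} if it converges on no polydisc around $0$. It is \emph{non-degenerate} if $\gamma\cdot\nabla B$ is a non-zero formal series for every $\gamma\in\R^d\setminus\{0\}$.

\begin{theo}[Eliasson, Fayad, Krikorian \cite{EFK}]\label{kam}
If $H$ is real analytic of the form \eqref{star}, $\om$ is non-resonant and the BNF is non-degenerate, then the origin is KAM stable.
\end{theo}

Put $z_j=x_j+iy_j=\sqrt{2I_j}\,e^{i\theta_j}$. We work with formal series $P$ in $z_1,\bar z_1,z_2,\bar z_2,I_3,\dots,I_d$, and count orders of vanishing in the variables $(x,y)$. For $m\in\Z^2$, let $P_m$ be the sum of the monomials of $P$ whose angular factor is $e^{i(m_1\theta_1+m_2\theta_2)}$. Thus $P_0$ is a series in the actions. Write $\pa_m=m_1\pa_{I_1}+m_2\pa_{I_2}$. The Poisson bracket is $\{P,Q\}=\sum_{j=1}^2(\pa_{I_j}P\,\pa_{\theta_j}Q-\pa_{\theta_j}P\,\pa_{I_j}Q)$, so that for $h=h(I)$
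\begin{equation}\label{brackets}
\{h,P_m\}=i(\pa_mh)P_m,\qquad \{P_{-m},Q_m\}=i\,\pa_m(P_{-m}Q_m).
\end{equation}
Below, $O(\eps^r)$ stands for a series divisible by $\eps^r$.

\begin{lemm}\label{second}
Let $h=\om\cdot I+O(|I|^2)$ be a real polynomial in the actions, with $\om$ non-resonant. Let $G$ be a real series in $x_1,y_1,x_2,y_2$ with $G_0=0$. Suppose that either
\begin{itemize}
\item[(a)] $\eps=I_3$, or
\item[(b)] $\eps$ is a real parameter and $G$ has order at least $3$.
\end{itemize}
Then the BNF of $h+\eps G$ is
\begin{equation}\label{eq.b}
B=h+\eps^2b+O(\eps^3),\qquad b=-\frac12\sum_{m\neq0}\pa_m\Big(\frac{G_mG_{-m}}{\pa_mh}\Big).
\end{equation}
In case {\rm(b)}, the coefficient of $I^\alpha$ in $B$ is a polynomial in $\eps$ of degree at most $2|\alpha|$.
\end{lemm}

\begin{proof}
In both cases $\eps$ Poisson commutes with all our series. For $m\ne0$ the series $\pa_mh$ has a non-zero constant term, so we may set
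\[
\chi(P)=\sum_{m\neq0}\frac{iP_m}{\pa_mh},\qquad\text{which gives}\qquad \{h,\chi(P)\}=P_0-P.
\]
Consider a Hamiltonian $N+\eps^rP$, where $r\geq1$ and $N=h+O(\eps)$ is a series in the actions. The Lie transform $\exp\{\,\cdot\,,\eps^r\chi(P)\}$ turns it into $N+\eps^rP_0+O(\eps^{r+1})$. Apply this for $r=1,2,\dots$, starting from $h+\eps G$.

The $r$-th generator has order at least $r+2$. In case (a) this is clear, since $\chi(P)$ has no constant term. In case (b), the property that the coefficient of $\eps^j$ has order at least $j+2$ for every $j$ holds for $h+\eps G$, and is preserved by $\chi$ and by brackets. This also gives the bound on the degrees. The process therefore converges formally, and its limit is the BNF.

Since $\{h,\chi(G)\}=-G$, the first step yields $h+\frac12\eps^2\{G,\chi(G)\}+O(\eps^3)$. Hence $B=h+\frac12\eps^2\{G,\chi(G)\}_0+O(\eps^3)$, and $\{G,\chi(G)\}_0=2b$ by \eqref{brackets}.
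\end{proof}

\section{An explicit Hamiltonian with an unstable equilibrium}\label{sec.explicit}

Let $d\geq3$. After renumbering the coordinates, we assume that $\om_1\om_2<0$.\footnote{If vanishing frequencies are admitted in Theorem A, that case is trivial. When $\om_j=0$ the vector $\om$ is resonant, and the flow of $\om\cdot I+x_j^3$ has $\dot x_j=0$, $\dot y_j=-3x_j^2$.} Define
\begin{equation}\label{ham}
H=\om\cdot I+I_1S+I_3F,\qquad S=I_3+\sum_{j=4}^dI_j^2,\qquad F=e^{x_1+x_2}\sin(y_1+y_2).
\end{equation}
This function is real entire, and it has the form \eqref{star} because $F(0)=0$.

By a \emph{pair} we mean two coprime positive integers $(k,l)$. To a pair we attach
\[
q=k+l,\qquad s=-\om_1-\frac lk\,\om_2,\qquad\text{so that}\qquad k(\om_1+s)+l\om_2=0.
\]
For $d=3$ only, we need the Liouville condition
\begin{equation}\label{L}\tag{$\mathcal L$}
0<s<q^{-3q}\quad\text{for infinitely many pairs.}
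\end{equation}
For each $j$, the vectors that satisfy these inequalities for some pair with $q\geq j$ form an open dense subset of $\{\om\in\R^3:\om_1\om_2<0\}$. So \eqref{L} holds on a dense $G_\delta$ subset, and in particular for some non-resonant vectors. Theorem A is thus a consequence of the next statement.

\begin{theo}\label{main}
Let $\om_1\om_2<0$. Suppose that $d\geq4$, or that $d=3$ and \eqref{L} holds. Let $H$ be given by \eqref{ham}.
\begin{itemize}
\item[(i)] For every $n\geq1$ there are $z\in\R^{2d}$ and $t>0$ with $|z|<1/n$ and $|\Phi_H^t(z)|>n$.
\item[(ii)] If $\om$ is non-resonant, the BNF of $H$ is divergent.
\item[(iii)] If $\om$ is non-resonant, the origin is KAM stable.
\end{itemize}
\end{theo}

If \eqref{L} holds with $-s$ in place of $s$, the same proof applies with $-S$ in place of $S$. Together the two cases contain all the vectors of $\R^3$ that satisfy the doubly exponential Liouville condition of \cite{F}.

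\section{Escaping orbits at a resonance on $\R^4$}

We identify $\R^4$ with $\C^2$ through $(z_1,z_2)$. Norms, gradients and scalar products are those of Euclidean $\R^4$, and $D_n$ is the closed ball of radius $n$ around $0$.

\begin{prop}\label{escape}
Fix $n\geq1$ and $\nu_2\neq0$. Let $(k,l)$ be a pair with $q=k+l$ large enough in terms of $n$ and $\nu_2$. If $k\nu_1+l\nu_2=0$ and $0<\eps\leq q^{-3q}$, then the forward orbit of $a_n=(\frac1{2n},\frac1{2n})\in\C^2$ under the flow of $\nu_1I_1+\nu_2I_2+\eps F$ leaves $D_n$.
\end{prop}

\begin{proof}
The function $F$ is the imaginary part of $e^{z_1+z_2}-1$. Let $U$ be the real part. The Cauchy--Riemann equations say that $X_F=\nabla U$. The flow of $\nu_1I_1+\nu_2I_2$ consists of the isometries $R_tz=(e^{-i\nu_1t}z_1,e^{-i\nu_2t}z_2)$, and has period $T=2\pi k/|\nu_2|$. Set
\[
U_t=U\circ R_t,\qquad V=\frac1T\int_0^TU_t\,dt.
\]

\smallskip
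\noindent\textbf{1.} \emph{The averaged function.} Averaging keeps exactly the powers of $z_1^kz_2^l$ in the exponential series. Hence
\[
V=\re g,\qquad g=\sum_{j\geq1}u_j,\qquad u_j=\frac{z_1^{jk}z_2^{jl}}{(jk)!\,(jl)!}.
\]
We have $|u_j|\leq|u_1|^j$, and $|u_1|\leq(2n)^q/q!\leq1/10$ on $D_n$ for large $q$. So on $D_n$, for large $q$,
\[
n|\nabla V|\geq|z_1\pa_{z_1}g+z_2\pa_{z_2}g|=q\Big|\sum_{j\geq1}ju_j\Big|\geq\frac q2|u_1|\geq|g|\geq V.
\]
All the $u_j(a_n)$ are positive, so $V(a_n)\geq u_1(a_n)$. With $v=(2nq)^{-q}$, we obtain
\begin{equation}\label{V}
V(a_n)\geq v,\qquad |\nabla V|\geq v/n\quad\text{on }D_n\cap\{V\geq v\}.
\end{equation}

\smallskip
\noindent\textbf{2.} \emph{The gain over one period.} Suppose that the orbit $z(t)$ of $a_n$ stays in $D_n$, and is therefore defined for all $t\geq0$. Then $\zeta(t)=R_{-t}z(t)$ stays in $D_n$ and solves $\dot\zeta=\eps\nabla U_t(\zeta)$. Thus
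\[
\frac{d}{dt}V(\zeta(t))=\eps\,\varphi_t(\zeta(t)),\qquad\varphi_t=\langle\nabla V,\nabla U_t\rangle.
\]
The mean of $\varphi_t$ over a period is $|\nabla V|^2$.

Let $C=C(n)$ bound $|\nabla U|$ and the operator norm of the Hessian of $U$ on $D_n$. The same bounds hold for $U_t$ and $V$. Hence $\varphi_t$ is $2C^2$-Lipschitz on $D_n$, and $\zeta$ moves by at most $C\eps T$ during a period. For $\zeta_j=\zeta(jT)$, this gives
\begin{equation}\label{gain}
V(\zeta_{j+1})-V(\zeta_j)\geq\eps T\big(|\nabla V(\zeta_j)|^2-2C^3\eps T\big).
\end{equation}
Since $\eps T\leq2\pi q^{1-3q}/|\nu_2|$, we have $2C^3\eps T\leq v^2/(2n^2)$ for large $q$. By induction, \eqref{V} and \eqref{gain} yield
\[
V(\zeta_j)\geq v+j\,\frac{\eps Tv^2}{2n^2}\qquad\text{for all }j\geq0.
\]
This is impossible, because $V$ is bounded on $D_n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix a sequence of distinct pairs along which $s>0$ and $s\to0$. For $d\geq4$, let $l/k$ tend to $-\om_1/\om_2>0$ from the appropriate side. For $d=3$, take the pairs given by \eqref{L}. In both cases $q\to\infty$.

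\subsection{Lyapunov instability}
The actions $I_3,\dots,I_d$ are first integrals of $H$. Once they are fixed, $(z_1,z_2)$ follows the flow of
\[
(\om_1+S)I_1+\om_2I_2+I_3F.
\]
Given a pair of the sequence, put $\eps=\min(s,q^{-3q})$. Choose an initial point $z$ with
\[
(z_1,z_2)=a_n,\qquad I_3=\eps,\qquad I_4=\sqrt{s-\eps},\qquad I_j=0\quad(j\geq5).
\]
For $d=3$ we have $\eps=s$ by \eqref{L}, and the last two conditions are omitted. In all cases $S=s$. Far enough along the sequence, we have $|z|<1/n$, and Proposition \ref{escape} applies with $(\nu_1,\nu_2)=(\om_1+s,\om_2)$. This proves (i). \qed

\subsection{Divergence of the normal form}
Apply Lemma \ref{second}(a) with $h=\om\cdot I+I_1S$ and $G=F$. The non-zero components of $F$ are $F_m=z_1^{m_1}z_2^{m_2}/(2i\,m_1!\,m_2!)$ and $F_{-m}=\overline{F_m}$, for $m_1,m_2\geq0$, $m\neq0$. Summing over these $m$, we get
\[
b=-\sum_m\frac{2^{m_1+m_2-2}}{(m_1!\,m_2!)^2}\cdot\frac{\pa_m(I_1^{m_1}I_2^{m_2})}{m_1(\om_1+S)+m_2\om_2}.
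\]
Only $m=(k,l)$ and $m=(k-1,l+1)$ contribute to $I_1^{k-1}I_2^l$. So the coefficient of $I_1^{k-1}I_2^lI_3^2$ in $B$, a series in the remaining actions, is
\begin{equation}\label{Gamma}
\Gamma=-\frac{2^{q-2}}{((k-1)!\,l!)^2}\left(\frac1{k(\sigma-s)}+\frac1{(k-1)(\sigma-s)+q\om_2/k}\right),
\end{equation}
where $\sigma=\sum_{j=4}^dI_j^2$.

Let $d\geq4$, and set $I_j=0$ for $j\geq5$. If $B$ converged on a polydisc of radius $\rho$, every $\Gamma$ would converge for $|I_4|<\rho$. But $\Gamma$ has a pole at $I_4=\sqrt s$, and $s\to0$.

Let $d=3$, so that $\sigma=0$. Along the sequence, the first fraction in the parentheses of \eqref{Gamma} has modulus at least $q^{3q-1}$, and the second stays bounded. The factor in front has modulus at least $q^{-2q}$. Hence $|\Gamma|\geq\frac12q^{q-1}$ for large $q$. As $\Gamma$ is the coefficient of a monomial of degree $q+1$ in the actions, $B$ diverges. This proves (ii). \qed

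\subsection{KAM stability}
By Lemma \ref{second}, $B=\om\cdot I+I_1S+O(I_3^2)$. Suppose that $\gamma\cdot\nabla B=0$. Setting $I_3=0$ gives
\[
\gamma\cdot\om+\gamma_1\sigma+I_1\Big(\gamma_3+2\sum_{j=4}^d\gamma_jI_j\Big)=0.
\]
Thus $\gamma\cdot\om=0$ and $\gamma_3=\dots=\gamma_d=0$. Now $\gamma\cdot\nabla B=\gamma_1S+O(I_3^2)$, and the coefficient of $I_3$ shows that $\gamma_1=0$. Finally $\gamma_2\om_2=0$, so $\gamma=0$. The BNF is non-degenerate, and Theorem \ref{kam} gives (iii). \qed

\section{Divergent normal forms for every non-resonant frequency}\label{sec.B}

This section uses only Lemma \ref{second} from what precedes. Let $d\geq2$ and let $\om\in\R^d$ be non-resonant, with no condition on signs. Following \cite{F}, we let $I_2$ itself move the frequencies.

Let $l_k$ be the integer nearest to $-k\om_1/\om_2$, and let $\delta_k=k\om_1+l_k\om_2$. Then $0<|\delta_k|\leq|\om_2|/2$. Put $w=z_2$ if $\om_1\om_2<0$, and $w=\bar z_2$ otherwise. Define
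\[
h=\om\cdot I+\tfrac12I_2^2,\qquad G=\sum_{k=4,6,8,\dots}\frac1{k!}\im\big(z_1^kw^{|l_k|}\big).
\]
Since $l_k=O(k)$, the function $G$ is real entire. Theorem B follows from the next result.

\begin{theo}\label{thm.div}
For all $\eps$ in a dense $G_\delta$ subset of $\R$, the BNF of $h+\eps G$ is divergent.
\end{theo}

We use Bernstein's lemma \cite[p.~156]{R} in the following form. For every compact interval $J\subset\R$ of positive length there is $M\geq1$ such that every polynomial $p$ satisfies $|p|\leq M^{\deg p}\max_J|p|$ on the closed unit disc of $\C$.

\begin{proof}[Proof of Theorem \ref{thm.div}]
Apply Lemma \ref{second}(b). The non-zero components $G_m$ have $m=\pm(k,l_k)$, so that, with constants $c_k>0$,
\[
b=-\sum_{k=4,6,8,\dots}c_k\,(k\pa_{I_1}+l_k\pa_{I_2})\frac{I_1^kI_2^{|l_k|}}{\delta_k+l_kI_2}.
\]
The coefficient of the odd power $I_1^{k-1}$ is $-c_kk^2I_2^{|l_k|}/(\delta_k+l_kI_2)$. Its pole $-\delta_k/l_k$ tends to $0$ as $k\to\infty$. Hence $b$ is divergent.

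To pass from $b$ to $B$ we argue as in \cite{PM}. Write $B=\sum_{\alpha\neq0}p_\alpha(\eps)I^\alpha$. The set of $\eps$ for which $B$ converges is the union of the closed sets
\[
E_j=\{\eps\in\R:\ |p_\alpha(\eps)|\leq j^{|\alpha|}\text{ for all }\alpha\},\qquad j\geq1.
\]
Suppose that some $E_j$ contains an interval of positive length. As $\deg p_\alpha\leq2|\alpha|$, Bernstein's lemma gives $|p_\alpha|\leq(M^2j)^{|\alpha|}$ on the unit disc. By Cauchy's inequality, the coefficient of $\eps^2$ in $p_\alpha$ obeys the same bound. This is the coefficient of $I^\alpha$ in $b$, so $b$ converges, a contradiction. Every $E_j$ is therefore nowhere dense, and Baire's theorem concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKN} V. I. Arnold, V. V. Kozlov, A. I. Neishtadt, \emph{Mathematical aspects of classical and celestial mechanics}, 3rd ed., Springer, 2006.

\bibitem{BK} A. Bounemoura, V. Kaloshin, \emph{A note on micro-instability for Hamiltonian systems close to integrable}, arXiv:1412.7455.

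\bibitem{C} N. G. Chetaev, \emph{The stability of motion}, Pergamon Press, 1961.

\bibitem{D} R. Douady, \emph{Stabilit\'e ou instabilit\'e des points fixes elliptiques}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 1--46.

\bibitem{EFK} L. H. Eliasson, B. Fayad, R. Krikorian, \emph{KAM-tori near an analytic elliptic fixed point}, Regul. Chaotic Dyn. \textbf{18} (2013), 801--831; arXiv:1401.5748.

\bibitem{F} B. Fayad, \emph{Lyapunov unstable elliptic equilibria}, J. Amer. Math. Soc. \textbf{36} (2023), 81--106. Comparisons in the text refer to arXiv:1809.09059.

\bibitem{FPSS} B. Fayad, J. Paradela, M. Saprykina, T. M. Seara, \emph{On the density of Lyapunov unstable elliptic equilibria}, arXiv:2609.03722.

\bibitem{G} X. Gong, \emph{Existence of divergent Birkhoff normal forms of Hamiltonian functions}, Illinois J. Math. \textbf{56} (2012), 85--94.

\bibitem{K} R. Krikorian, \emph{On the divergence of Birkhoff normal forms}, Publ. Math. IH\'ES \textbf{135} (2022), 1--181.

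\bibitem{PM} R. P\'erez-Marco, \emph{Convergence or generic divergence of the Birkhoff normal form}, Ann. of Math. (2) \textbf{157} (2003), 557--574.

\bibitem{R} T. Ransford, \emph{Potential theory in the complex plane}, London Math. Soc. Student Texts 28, Cambridge University Press, 1995.

\bibitem{SM} C. L. Siegel, J. K. Moser, \emph{Lectures on celestial mechanics}, Springer, 1971.

\end{thebibliography}

\end{document}
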